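# An elementary proof of the classification of toric LCS manifolds of LCK type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Istrati proved that compact toric locally conformally symplectic manifolds admitting a compatible complex structure are classified by a good cone and a positive number. We give a short direct proof in action–angle coordinates. It uses no Vaisman metrics, no cohomology vanishing, no Moser stability, and no classification or convexity theorem for torus actions. The argument also gives an explicit formula for the positive potential of a toric locally conformally Kähler metric.

## 1. Statements and background

Let $G=\mathfrak g/2\pi\Lambda$ be a torus of dimension $n\ge1$, and let $M$ be a compact connected $2n$-manifold. A *locally conformally symplectic (LCS) structure* on $M$ is a pair $(\Omega,\theta)$, where $\Omega$ is a nondegenerate 2-form, $d\theta=0$ and $d\Omega=\theta\wedge\Omega$. The pair is taken up to the changes $(\Omega,\theta)\mapsto(e^u\Omega,\theta+du)$.

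An effective $G$-action makes $M$ *toric* if the vector field $\underline v$ of each $v\in\mathfrak g$ satisfies
$$\iota_{\underline v}\Omega=-(dm_v-m_v\theta)$$
for some function $m_v$. A toric LCS manifold is *good* if $\theta$ is not exact and there is a $G$-invariant integrable complex structure $J$ for which $\Omega(\cdot,J\cdot)$ is a Hermitian metric. This metric is then locally conformally Kähler (LCK). An *isomorphism* is an equivariant diffeomorphism preserving the LCS structure. It need not preserve $J$.

For good $M$ the functions $m_v$ are unique (see §2) and form a map $m:M\to\mathfrak g^*$. A conformal change multiplies $m$ by $e^u$. So the *moment cone* $C=\mathbb R_{\ge0}\,m(M)$ is an isomorphism invariant, as is the group of periods of $\theta$.

A polyhedral cone in $\mathfrak g^*$ is *good* if:

- it has nonempty interior and contains no line;
- each face of codimension $k$, $0<k<n$, lies in exactly $k$ facets, and these have inward normals forming part of a $\mathbb Z$-basis of $\Lambda$.

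In [I1], "contains no line" is expressed as "has at least $n$ facets". The two are equivalent given the other conditions, since the smallest face lies in every facet. The sign convention of [I1] replaces our $C$ by $-C$.

**Theorem A** (Istrati [I1]). *The moment cone $C$ of a good toric LCS manifold is good, and the period group of $\theta$ is $a\mathbb Z$ for a unique $a>0$. The assignment $M\mapsto(C,a)$ is a bijection from isomorphism classes of good toric LCS $G$-manifolds to pairs consisting of a good cone and a positive number.*

We also recover the second result announced in [I1]. Write $\partial_\theta=\partial-\theta^{1,0}\wedge$ and $\bar\partial_\theta=\bar\partial-\theta^{0,1}\wedge$.

**Theorem B** (Istrati [I1]). *Let $M$ be good, let $J$ be as above, and let $\Omega$ be a $G$-invariant representative. There is a unique $G$-invariant real function $f$ with $\Omega=2i\partial_\theta\bar\partial_\theta f$, and $f>0$.*

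### The previous proof

The only proof of Theorem A that I know is the one in [I1]. It rests on four results:

1. Compact toric LCK manifolds admit toric Vaisman metrics [I2], and the period group of a toric Vaisman manifold is cyclic [MMP].
2. Twisted de Rham cohomology vanishes for Lee classes on manifolds of Vaisman type [LLMP, T].
3. Moser stability holds for LCS forms [B, BK].
4. Compact contact toric manifolds are classified, by Lerman [L], following Banyaga–Molino and Boyer–Galicki.

The proof of Theorem B in [I1] also uses Hodge theory for a twisted Laplacian. Convexity theorems for the moment image of actions of Lee type are proved in [BGP, CSY].

### What is new

The theorems are Istrati's. The contribution here is a proof that needs none of the results above. On the Kähler cover of $M$, the free orbits form a set $U\times G$ with action–angle coordinates $(y,t)$. Three short calculations then do the work.

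- Deck transformations have the form $(y,t)\mapsto(\lambda y,t+\tau)$, so the deck group is cyclic. Monotonicity along a gradient flow shows that one component of the moment map is positive everywhere (§4).
- A one-variable integral shows that the coordinates $\sqrt{2y_j}\,e^{it_j}$ extend smoothly over the non-free orbits. This proves both that $C$ is good and that $C$ determines the cover (§5).
- The rotation $\tau$ is removed by the explicit Hamiltonian $a^{-1}\langle y,\tau\rangle\log|y|$ (§6).

The preparatory material is known, and we include its proofs. Lemma 1 is Bochner linearisation, as in [IK]. Lemma 2 is the Legendre transform picture of Atiyah and Guillemin [A, G]. The open complex orbit, and the fact that the deck group lies in the complexified torus, appear in [I2]. The existence construction is that of Delzant and Lerman [D, L]. Apart from basic facts about manifolds, tori and convex sets, the only theorem we quote is Kähler reduction, and only for existence.

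## 2. The Kähler cover

Fix a good $M$, a representative $(\Omega,\theta)$ and a complex structure $J$. Let $\pi:N\to M$ be the smallest connected cover on which $\theta$ becomes exact, say $\pi^*\theta=d\varphi$. Let $\Gamma$ be its deck group. Then $\omega=e^{-\varphi}\pi^*\Omega$ is a Kähler form, with metric $g$. Lift the fields $\underline v$ to $N$ and put $\mu_v=e^{-\varphi}\pi^*m_v$. We have
$$\iota_{\underline v}\omega=-d\mu_v,\qquad \gamma^*\omega=\lambda_\gamma\omega,\qquad \gamma^*\mu_v=\lambda_\gamma\mu_v\qquad(\gamma\in\Gamma).\tag{1}$$
Here $\lambda:\Gamma\to\mathbb R_{>0}$ is an injective homomorphism, and $\log\lambda(\Gamma)\ne0$ is the period group of $\theta$.

A constant function that transforms by $\lambda$ is zero. Hence $\mu_v$ is unique and linear in $v$. This gives $\mu:N\to\mathfrak g^*$, with $C=\mathbb R_{\ge0}\,\mu(N)$.

For $v\in2\pi\Lambda$, the time-one flow of $\underline v$ is a deck transformation preserving $\omega$, so it is the identity. Thus $G$ acts on $N$. The fields $\underline v,\underline w$ commute and are Hamiltonian, so $\omega(\underline v,\underline w)$ is constant. It transforms by $\lambda$ and therefore vanishes. So the $G$-orbits are isotropic and $\mu$ is $G$-invariant.

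The fields $\underline v$ and $J\underline v$ are holomorphic and all commute. They are complete because they come from the compact manifold $M$. For $x\in\mathfrak g$, let $\Phi_x$ be the time-one flow of $-J\underline x$. Then
$$(x,t)\cdot p=t\cdot\Phi_x(p)$$
is a holomorphic action of $G^{\mathbb C}=\mathfrak g\times G$, with complex coordinate $x+it$. It commutes with $\Gamma$. By (1), $-J\underline x$ is the gradient of $\mu_x$. Hence
$$\mu_x(\Phi_xp)-\mu_x(p)=\int_0^1|\underline x|^2(\Phi_{sx}p)\,ds>0\qquad\text{whenever }\underline x(p)\ne0.\tag{2}$$

## 3. Action–angle coordinates

Given a basis $\nu_1,\dots,\nu_n$ of $\Lambda$, we write $x=\sum x_j\nu_j$, $t=\sum t_j\nu_j$, $\mu_j=\mu_{\nu_j}$, and $y_j=\langle y,\nu_j\rangle$ for $y\in\mathfrak g^*$. We shall twice use the fact that a local diffeomorphism which is injective on a compact set is injective on a neighbourhood of that set.

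**Lemma 1.** *For each $p\in N$ there are an integer $k$, a basis $\nu_1,\dots,\nu_n$ of $\Lambda$, and an invariant holomorphic chart*
$$W\cong\{z\in\mathbb C^n:\ |z_j|<\varepsilon\ \ (j\le k),\quad 1-\varepsilon<|z_j|<1+\varepsilon\ \ (j>k)\}$$
*in which $G$ acts by $z_j\mapsto e^{it_j}z_j$ and $z_1(p)=\dots=z_k(p)=0$. Any completion of $\nu_1,\dots,\nu_k$ to a basis of $\Lambda$ may be used.*

*Proof.* Let $H\subset G$ be the stabiliser of $p$, and let $k=\dim H$. Take a holomorphic chart $\chi_0$ centred at $p$, with values in $T_pN$ and $d_p\chi_0=\mathrm{id}$. Its average $\chi=\int_H(d_ph)^{-1}\circ\chi_0\circ h\,dh$ is an $H$-equivariant holomorphic chart near $p$. By effectiveness and analytic continuation, $H$ therefore acts faithfully on $T_pN$.

The orbit is isotropic, so $T_p(Gp)+JT_p(Gp)$ has complex dimension $n-k$. The group $H$ acts trivially on this subspace, hence faithfully on its orthogonal complement $E\cong\mathbb C^k$. After diagonalising, $H$ is a closed $k$-dimensional subgroup of $(S^1)^k$, so it equals $(S^1)^k$. Let $\nu_1,\dots,\nu_k$ generate its circle factors. Any completion to a basis of $\Lambda$ gives a splitting $G=H\times(S^1)^{n-k}$.

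For $z'\in E$ small and $z''\in(\mathbb C^*)^{n-k}\subset G^{\mathbb C}$, consider the map $(z',z'')\mapsto z''\cdot\chi^{-1}(z')$. It is holomorphic and equivariant. Along $\{0\}\times(S^1)^{n-k}$ it is injective and has invertible differential. Its inverse near this set is the required chart. ∎

Let $N_0\subset N$ be the set where $G$ acts freely. In each chart it is $\{z_1\cdots z_k\ne0\}$. So $N_0$ is open, dense and connected.

**Lemma 2.** *The group $G^{\mathbb C}$ acts simply transitively on $N_0$, so a base point gives coordinates $(x,t)$ on $N_0$. The set $U=\mu(N_0)$ is open and convex, and $\mu^{-1}(U)=N_0$. With $y=\mu$, the map $(y,t)$ is an equivariant symplectomorphism*
$$N_0\cong\Big(U\times G,\ \sum dy_j\wedge dt_j\Big).$$

*Proof.* The $G$-orbits in $N_0$ are Lagrangian, so the $G^{\mathbb C}$-orbits in $N_0$ are open. By connectedness there is only one. If $(x,t)$ fixes $p\in N_0$, then $\mu(\Phi_xp)=\mu(p)$. So $x=0$ by (2), and then $t=0$.

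The forms $\omega$ and $\sum d\mu_j\wedge dt_j$ have the same contraction with each $\partial_{t_j}=\underline{\nu_j}$. Both vanish on pairs of the fields $\partial_{x_j}=-J\underline{\nu_j}$. Hence they are equal.

The map $\mu$ depends only on $x$, and the matrix $\partial\mu_i/\partial x_j=g(\underline{\nu_i},\underline{\nu_j})$ is symmetric and positive definite. So $\mu=dF$ for a function $F:\mathfrak g\to\mathbb R$ with positive definite Hessian. In particular $x\mapsto\mu(x)$ is a diffeomorphism onto an open set $U$.

Let $y$ lie in the convex hull of $U$. As $U$ is open, $y$ is interior to the convex hull of finitely many points $y^{(i)}\in U$. The graph of $F$ lies above its tangent planes, so
$$F(x)-\langle y,x\rangle\ \ge\ \max_i\langle y^{(i)}-y,x\rangle-\text{const}\ \longrightarrow\ \infty\qquad(x\to\infty).$$
At a minimum of the left side, $dF=y$. Thus $U$ is convex.

Finally, suppose $\mu(q)\in U$, and approximate $q$ by points of $N_0=U\times G$. Their $y$-coordinates converge in $U$ and $G$ is compact, so a subsequence converges in $N_0$. Hence $q\in N_0$. ∎

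## 4. The deck group

**Lemma 3.**

(a) *The group $\Gamma$ is generated by one element $\gamma$, with $\lambda_\gamma=e^a$ and $a>0$. It acts on $N$ as an element $(b,\tau)$ of $G^{\mathbb C}$, and on $U\times G$ by*
$$\gamma(y,t)=(e^ay,\ t+\tau).\tag{3}$$

(b) *We have $\mu_b>0$ on $N$.*

(c) *We have $C=\mu(N)\cup\{0\}=\overline U$.*

(d) *If $\underline v(p)=0$, then $\mu_v(p)=0$.*

*Proof.* (a) Each $\gamma\in\Gamma$ commutes with $G^{\mathbb C}$. By Lemma 2 it therefore agrees with an element $(b_\gamma,\tau_\gamma)$ of $G^{\mathbb C}$ on $N_0$, and by density on $N$. By (1) it acts as $(y,t)\mapsto(\lambda_\gamma y,t+\tau_\gamma)$.

Fix $y\in U$ and a compact neighbourhood $I$ of $1$ in $\mathbb R_{>0}$ with $Iy\subset U$. The compact set $Iy\times G$ contains only finitely many points of the $\Gamma$-orbit of $(y,0)$. So only finitely many $\lambda_\gamma$ lie in $I$. Thus $\lambda(\Gamma)\cong\Gamma$ is a nontrivial discrete subgroup of $\mathbb R_{>0}$, and is infinite cyclic.

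(b) If $\underline b(p)=0$, the infinite closed discrete set $\Gamma p$ would lie in the compact set $Gp$. So $\underline b$ has no zeros, and (2) gives
$$(e^a-1)\,\mu_b(p)=\mu_b(\gamma p)-\mu_b(p)=\mu_b(\Phi_bp)-\mu_b(p)>0 .$$

(c) The set $U$ is convex and invariant under multiplication by $e^{\pm a}$, hence under all positive scalars. Choose a compact $D\subset N$ with $\Gamma D=N$. By (b), the compact set $\mu(D)$ avoids $0$. Therefore
$$\mu(N)\cup\{0\}=\{0\}\cup\bigcup_{j\in\mathbb Z}e^{ja}\mu(D)$$
is closed. It lies between $U$ and $\overline U$, so it equals the cone $\overline U$. Hence it also equals $C$.

(d) The field $\underline v$, and hence $d\mu_v$, vanishes along the connected orbit $G^{\mathbb C}p$. This orbit contains $\gamma p$. So $\mu_v(p)=\mu_v(\gamma p)=e^a\mu_v(p)$. ∎

In particular $U=\operatorname{int}C$, since $U$ is open and convex.

## 5. The non-free orbits

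Fix $p\in N$, and take $k$ and $\nu_1,\dots,\nu_n$ from Lemma 1. Put
$$Q=\{y\in\mathfrak g^*:y_1,\dots,y_k\ge0\},\qquad X=\mathbb C^k\times(\mathbb R\times S^1)^{n-k}.$$
Give $X$ its standard symplectic form and $G$-action. Its moment map $\rho:X\to Q$ has components $\frac12|\zeta_j|^2$ on the factors $\mathbb C$, followed by the coordinates of the factors $\mathbb R$. It is proper and onto, and its fibres are the orbits. Polar coordinates give an equivariant symplectomorphism $\psi:\operatorname{int}Q\times G\to\rho^{-1}(\operatorname{int}Q)$,
$$\psi(y,t)=\Big(\big(\sqrt{2y_j}\,e^{it_j}\big)_{j\le k},\ \big(y_j,e^{it_j}\big)_{j>k}\Big).$$

**Lemma 4.** *Let $B$ be a sufficiently small open ball centred at $\mu(p)$. Then $B\cap C=B\cap Q$. Moreover, $p$ has an open neighbourhood $W_B$ with $W_B\cap N_0=(B\cap U)\times G$, and $\psi$ extends from this set to a diffeomorphism $\Psi:W_B\to\rho^{-1}(B)$.*

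*Proof.* Work in the chart $W$ of Lemma 1, and let $j\le k$. By Lemma 3(d), $\mu_j=0$ on $\{z_j=0\}$. The gradient $-J\underline{\nu_j}$ of $\mu_j$ is the radial field of the $z_j$-plane. Its squared length is $|z_j|^2g_j$, where $g_j=|\partial/\partial\operatorname{Re}z_j|^2$ is smooth and positive. Integrating along a radius gives
$$\mu_j=|z_j|^2u_j,\qquad u_j(z)=\int_0^1 s\,g_j(z_1,\dots,sz_j,\dots,z_n)\,ds.\tag{4}$$
The function $u_j$ is smooth and positive on $W$.

On the connected set $W\cap N_0$, each function $z_je^{-x_j-it_j}$, $1\le j\le n$, is annihilated by all the fields $\underline v$ and $J\underline v$. It is therefore constant. So $e^{it_j}=c_jz_j/|z_j|$ for constants $c_j$ of modulus one. For $j>k$ this expression is smooth on $W$. For $j\le k$, equation (4) gives
$$\sqrt{2\mu_j}\,e^{it_j}=c_j\sqrt{2u_j}\;z_j,$$
which is also smooth on $W$. Thus $\psi$ extends from $W\cap N_0$ to a smooth map $\Psi:W\to X$.

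By density, $\Psi$ is equivariant and symplectic, and $\rho\circ\Psi=\mu$. In particular it is a local diffeomorphism. It maps $Gp$ bijectively to $\rho^{-1}(\mu(p))$, since the two orbits have the same stabiliser. So it is an open embedding near $Gp$. As $\rho$ is proper, for small $B$ it maps a neighbourhood $W_B$ of $Gp$ diffeomorphically onto $\rho^{-1}(B)$.

By (4), the free points of $W$ are exactly those with $\mu\in\operatorname{int}Q$. Therefore
$$W_B\cap N_0=(B\cap\operatorname{int}Q)\times G,\qquad \mu(W_B\setminus N_0)=B\cap\partial Q .$$
The first equality shows that $B\cap U$ contains $B\cap\operatorname{int}Q$. The second, together with $\mu^{-1}(U)=N_0$, shows that $B\cap U$ misses $\partial Q$. Since $B\cap U$ is convex, it is connected, so it equals $B\cap\operatorname{int}Q$. Taking closures in $B$ gives $B\cap C=B\cap Q$. ∎

## 6. Proof of Theorem A

### The invariants

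The period group is $a\mathbb Z$ by Lemma 3(a). By Lemma 3(b,c), $C$ is a closed convex cone with nonempty interior, and $\langle\cdot,b\rangle>0$ on $C\setminus\{0\}=\mu(N)$. So $C$ contains no line, and it is the cone over the compact convex set $C\cap\{\langle\cdot,b\rangle=1\}$.

By Lemma 4 this compact set is locally polyhedral. It therefore has finitely many extreme points, and $C$ is polyhedral. Now apply Lemma 4 over a relative interior point of a nonzero face. The face has codimension $k$ and lies in exactly $k$ facets, with inward normals $\nu_1,\dots,\nu_k$. These are part of a basis of $\Lambda$. So $C$ is good.

### Uniqueness

Let $M$ and $M'$ have the same invariants $(C,a)$, and use primes for the objects attached to $M'$. Both $N_0$ and $N_0'$ are identified with $U\times G$, where $U=\operatorname{int}C$.

We first extend the identity of $U\times G$ to the covers. Given $p\in N$, choose $p'\in N'$ with $\mu'(p')=\mu(p)$. By Lemma 4, the vectors $\nu_1,\dots,\nu_k$ at either point are the primitive inward normals of the facets of $C$ through $\mu(p)$. After reordering, we may therefore use the same basis of $\Lambda$ at $p$ and $p'$, and the same small ball $B$. Then $\Psi'^{-1}\circ\Psi$ extends the identity smoothly to a neighbourhood of $p$.

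These local extensions agree by density, and the same construction applies from $N'$ to $N$. We obtain a diffeomorphism $S_0:N\to N'$. Again by density, it is equivariant and $\mu'\circ S_0=\mu$.

It remains to match the deck transformations (3). Choose $\sigma\in\mathfrak g$ representing $\tau'-\tau$, and a Euclidean norm on $\mathfrak g^*$. On $\mathfrak g^*\setminus\{0\}$ put
$$h(y)=a^{-1}\langle y,\sigma\rangle\log|y| .$$
Then $h(e^ay)=e^a\big(h(y)+\langle y,\sigma\rangle\big)$. Differentiating, and regarding $dh(y)$ as an element of $\mathfrak g$, we get
$$dh(e^ay)=dh(y)+\sigma.\tag{5}$$
Since $\mu$ is invariant and nowhere zero, the formula
$$S(p)=\exp\big(dh(\mu(p))\big)\cdot S_0(p)$$
defines an equivariant diffeomorphism $N\to N'$.

On $U\times G$ this map is $(y,t)\mapsto(y,t+dh(y))$. It preserves $\sum dy_j\wedge dt_j$ because the Hessian of $h$ is symmetric. By (3) and (5),
$$S\gamma(y,t)=\big(e^ay,\ t+\tau+dh(y)+\sigma\big)=\gamma'S(y,t).$$
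By density, $S^*\omega'=\omega$ and $S\gamma=\gamma'S$ on all of $N$.

So $S$ descends to an equivariant diffeomorphism $M\to M'$. It pulls $(\Omega',\theta')$ back to $(e^u\Omega,\theta+du)$, where $u$ is the $\Gamma$-invariant function $\varphi'\circ S-\varphi$. Thus $M$ and $M'$ are isomorphic.

### Existence

We use Kähler reduction [HKLR, §3] in the following form.

> Let a compact group $K$ act on a Kähler manifold by holomorphic isometries, with an equivariant moment map, and suppose that it acts freely on the zero level $Z$. Then $Z$ is a submanifold of codimension $\dim K$, and $Z/K$ is Kähler. Its metric and complex structure are induced from the orthogonal complement of the $K$-orbits in $TZ$.

Let $a>0$, and let $C$ be a good cone with primitive inward facet normals $\nu_1,\dots,\nu_d$. These span $\mathfrak g$, since $C$ contains no line. So $e_j\mapsto\nu_j$ defines a surjection from $T^d=\mathbb R^d/2\pi\mathbb Z^d$ to $G$. Let $K$ be its kernel. The zero level of the standard moment map of $K$ on $\mathbb C^d\setminus\{0\}$ is
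$$Z=\Big\{z\ne0:\ \text{there is }y\in\mathfrak g^*\text{ with }\tfrac12|z_j|^2=\langle y,\nu_j\rangle\text{ for all }j\Big\}.$$
The point $y=:\mu(z)$ is unique and ranges over $C\setminus\{0\}$. The set $Z$ is a continuous image of $(C\setminus\{0\})\times T^d$, so it is connected.

The stabiliser of $z\in Z$ in $T^d$ is the coordinate subtorus indexed by the facets through $\mu(z)$. It injects into $G$ because $C$ is good. Hence $K$ acts freely on $Z$, and $Z/K$ is a connected Kähler manifold of real dimension $2n$. Call its Kähler form $\omega$. The torus $G=T^d/K$ acts on it holomorphically, with moment map $\mu$, and freely over $\operatorname{int}C$.

The function $r=|z|^2:Z/K\to\mathbb R_{>0}$ is proper and $G$-invariant. The dilation $z\mapsto e^{a/2}z$ induces an equivariant biholomorphism $\gamma$ of $Z/K$ that multiplies $\omega$, $\mu$ and $r$ by $e^a$. So $M=(Z/K)/\langle\gamma\rangle$ is a compact connected complex manifold with an effective holomorphic $G$-action. The objects
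$$\Omega=\omega/r,\qquad\theta=-d\log r,\qquad m=\mu/r$$
descend to $M$. They make it a good toric LCS manifold with moment cone $C$ and period group $a\mathbb Z$. This proves Theorem A. ∎

## 7. Proof of Theorem B

Write $d^cP=-dP\circ J$, so that $dd^c=2i\partial\bar\partial$. Since $\Omega$ and $\omega$ are $G$-invariant, so is $\varphi$. The substitution $P=e^{-\varphi}\pi^*f$ identifies invariant potentials $f$ with invariant functions $P$ on $N$ satisfying
$$dd^cP=\omega,\qquad\gamma^*P=e^aP.$$

By (1), $\iota_{-J\underline b}\,\omega=d^c\mu_b$. Cartan's formula then gives $\frac{d}{ds}\Phi_{sb}^*\omega=dd^c(\mu_b\circ\Phi_{sb})$. Also $\Phi_b^*\omega=\gamma^*\omega=e^a\omega$. Integrating over $0\le s\le1$ yields $\omega=dd^cP$, where
$$P=\frac1{e^a-1}\int_0^1\mu_b\circ\Phi_{sb}\,ds .$$
This function is $G$-invariant and satisfies $\gamma^*P=e^aP$. It is positive by Lemma 3(b).

The difference $R$ of two solutions is invariant and pluriharmonic, so on $N_0$ it is an affine function of $x$. The relation $R(x+b)=e^aR(x)$ forces its linear part to vanish, and then its constant term. So $R=0$ on $N_0$, and by density on $N$. ∎

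Potentials were also obtained by integrating along holomorphic flows in [OV, I3], there for an averaged metric. The formula above gives a potential for the given metric.
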